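\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\Gl{{\cal G}}
\def\so{{\mathfrak{so}}}
\def\co{{\mathfrak{co}}}
\def\hh{{\mathfrak h}}
\def\an{{\mathfrak a}}
\def\kk{{\mathfrak k}}
\def\Sym{{\rm Sym}_0}
\def\lie{{\pounds}}
\def\ip#1#2{\langle #1,#2\rangle}
\def\Pf{\noindent{\bf Proof :}\hspace{3mm}}
\def\EndPf{\hfill$\Box$\medskip}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[Sharp bounds for bi-conformal vector fields]
{Sharp dimension bounds for Lie algebras of bi-conformal vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bi-conformal vector field rescales separately two complementary orthogonal projectors, of ranks
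$p$ and $q$, on a pseudo-Riemannian manifold of dimension $n=p+q$. For $p,q\geq3$ these fields are
known to form a Lie algebra of dimension at most $N=(p+1)(p+2)/2+(q+1)(q+2)/2$. We prove that, unless
the metric is locally a double-twisted product, the bound drops to $N-2n+c$, where
$c\in\{1,\dots,5\}$ is given explicitly by the signatures of the projectors. The same bound holds
for ranks one and two under a pointwise non-degeneracy condition, and it is attained for all ranks
and signatures. From it we obtain (i) the exact submaximal dimension for $p,q\geq3$, and (ii) the
metrics which admit infinitely many independent bi-conformal vector fields near a generic point.
Four-dimensional spacetimes are covered by these bounds.
\end{abstract}

\section{Introduction}
Once the largest possible number of symmetries of a geometric structure is known, the next question
is how many survive when the structure is not flat. Usually a whole range of dimensions below the
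maximum is forbidden. Such gaps have a long history for isometries and for projective and conformal
motions, see \cite{KOB,KT}.

Here we address this question for the {\em bi-conformal vector fields} of Garc\'{\i}a-Parrado and
Senovilla \cite{GPS}, whose flows rescale two complementary orthogonal projectors by independent
factors. Let $p$ and $q=n-p$ be the ranks of the projectors. Theorem 6.1 of \cite{GPS} states that
for $p,q\geq3$ the Lie algebra of these fields has dimension at most
\be
N=\frac12(p+1)(p+2)+\frac12(q+1)(q+2),
\label{N}
\ee
a value reached by double-twisted products with flat leaves. Garc\'{\i}a-Parrado later characterized
double-twisted products by the vanishing of a tensor \cite{GP1}, and showed that the complete
integrability conditions single out those with conformally flat leaves \cite{GP2}. These papers do
not determine the next possible dimension. Nor do they give a bound when one of the ranks is 1 or 2,
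as always happens for $n\leq5$.

Our main result, theorem \ref{main}, replaces $N$ by $N-2n+c$ for spaces which are not double-twisted
products. The constant $c$ lies between 1 and 5, and we find its optimal value for every pair of
signatures. Ranks 1 and 2 are included. When a projector has rank one, or rank two and Lorentzian
signature, we need a pointwise condition on the first derivatives of the projectors, and we show
that the local algebra is infinite dimensional at generic points where it fails (theorem
\ref{dichotomy}). For $p,q\geq3$ we deduce the exact size of the gap below $N$ (theorem \ref{gap}).
For instance, in the Riemannian case with $7\leq p\leq q$, a space which is not locally maximal has
at most $N-3p+3$ independent bi-conformal vector fields, and one which is not locally a
double-twisted product has at most $N-2n+1$.

The closest general theory is that of Kruglikov and The \cite{KT,KT2}. They bound the symmetry
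algebra of a parabolic geometry by the prolongation of the annihilator of its harmonic curvature,
and they compute the submaximal dimensions for complex and split real simple groups. Other real forms
have required separate treatment \cite{THE}; Riemannian and Lorentzian conformal structures were
settled by Doubrov and The \cite{DT}. For $p,q\geq3$ our structures are modelled on a product of two
conformal spheres, and the inequality in proposition \ref{jet} is a version of the one in
\cite{KT,KT2}, from which we take the strategy. What we add is its exact optimization over all real
signatures, spaces attaining it, and the extension to ranks 1 and 2, where the flat model has
infinitely many symmetries and that theory does not apply. That non-integrability can force finite
dimension is a familiar theme of Tanaka's work \cite{TANAKA}. The conformal results of \cite{KT,DT}
are used only in section \ref{submax}.

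The paper is arranged as follows. Section \ref{prelim} fixes the notation and defines
non-degeneracy. In section \ref{prolong} the problem is reduced to linear algebra at one point, and
section \ref{sharp} contains the main theorem. Submaximal spaces are treated in section \ref{submax}
and infinite-dimensional algebras in section \ref{infinite}. Section \ref{examples} exhibits the
spaces which attain our bound. Some orbit dimensions are estimated in appendix A.

\section{Preliminaries}
\label{prelim}
Throughout, $(V,g)$ is a connected pseudo-Riemannian manifold of dimension $n\geq3$, all objects are
smooth, and $\ip{X}{Y}=g(X,Y)$. We fix an orthogonal splitting $TV=E\oplus F$ into subbundles of
ranks $p,q\geq1$ and write $g=P+\Pi$, where $P$ agrees with $g$ on $E$ and has kernel $F$, and vice
versa for $\Pi$. A vector field $\xi$ is {\em bi-conformal} if
\be
\lie_\xi P=\phi P,\qquad \lie_\xi\Pi=\chi\Pi
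\label{bc}
\ee
for some functions $\phi,\chi$. Equivalently, its local flow preserves $E$, $F$ and the conformal
class of the metric on each of them. We denote by $\Gl$ the Lie algebra of these fields on $V$, which
is $\Gl({\bf S})$ in \cite{GPS}, and by $\Gl_x$ the Lie algebra of germs at $x$ of local solutions of
(\ref{bc}). Every definition or statement about $E$ has a counterpart for $F$, which will be used
without comment.

The overall signs of $P$ and $\Pi$ do not matter in (\ref{bc}). We say that $E$ has {\em type} $(a,b)$,
with $a\geq b$, if this is its signature up to sign. We call $E$ a {\em line} if $p=1$ and a {\em
Lorentzian plane} if its type is $(1,1)$. When working at one point we write $E$, $F$ for the fibres.
Then $\so(E)$ and $\Sym(E)$ are the spaces of skew-adjoint and of trace-free self-adjoint
endomorphisms, $\co(E)=\so(E)\oplus\RR\,{\rm Id}_E$, and
$$
\hh=\co(E)\oplus\co(F),\qquad \dim\hh=N-2n .
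$$
A dot denotes the natural action of an endomorphism on tensors, as a derivation.

\subsection{Shear and twist}
Let $X,X'$ be sections of $E$ and $Y$ a section of $F$. The {\em twist} $\omega_E(X,X')$ is the
component of $[X,X']$ in $F$. The {\em shear} $\sigma_E(Y)\in\Sym(E)$ is the trace-free part of the
endomorphism $A$ of $E$ defined by $(\lie_YP)(X,X')=2\ip{AX}{X'}$. These are classical tensors,
$$
\omega_E\in\Lambda^2E^*\otimes F,\qquad \sigma_E\in\Sym(E)\otimes F^* .
$$
We put $\tau=(\sigma_E,\omega_E,\sigma_F,\omega_F)$ and call these four tensors the {\em parts} of
$\tau$. The next result is known in terms of the tensor $T_{abc}$ of \cite{GPS,GP1}.

\begin{prop}
Every bi-conformal vector field satisfies $\lie_\xi\tau=0$. Moreover, $\tau$ vanishes near a point if
and only if there are coordinates $(y^1,\dots,y^p,z^1,\dots,z^q)$ around it in which
\be
P=e^{\Lambda_1}G_{\alpha\beta}(y)\,dy^\alpha dy^\beta,\qquad
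\Pi=e^{\Lambda_2}H_{AB}(z)\,dz^Adz^B,
\label{twisted}
\ee
with $\Lambda_1,\Lambda_2$ functions of all the coordinates. On such a coordinate box the bi-conformal
vector fields are the sums of a conformal Killing vector of $G$ and one of $H$.
\label{basic}
\end{prop}
\Pf Rescaling $P$ changes $A$ by a multiple of the identity. So $\tau$ depends only on $E$, $F$ and
their conformal classes, and is preserved by the flow of $\xi$. By the Frobenius theorem both twists
vanish if and only if there are coordinates with $E$ spanned by the $\partial/\partial y^\alpha$ and $F$
by the $\partial/\partial z^A$. The shears then vanish if and only if
$\partial P/\partial z^A\propto P$ and $\partial\Pi/\partial y^\alpha\propto\Pi$, which integrates to
(\ref{twisted}). Finally, a field preserving both foliations has the form $\xi_1(y)+\xi_2(z)$, and
(\ref{bc}) says that each summand is conformal.\EndPf

A metric of the form (\ref{twisted}) is a {\em double-twisted product}. It is {\em bi-conformally flat}
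if $G$ and $H$ are both locally conformally flat. These terms always refer to the given splitting.

\subsection{Non-degenerate points}
Suppose that $E$ is a Lorentzian plane with null basis $\ell,\ell'$. The endomorphism $\pi\in\hh$ which
fixes $\ell$ and kills $\ell'$ and $F$ will be called a {\em null projector}. Each summand which is a
Lorentzian plane has two null projectors, and other summands have none.

\begin{defi}
A point $x$ is non-degenerate if $\tau_x\neq0$ and $\pi\cdot\tau_x\neq0$ for every null projector $\pi$
at $x$. Otherwise it is degenerate.
\end{defi}
The non-degenerate points form an open set. If neither summand is a Lorentzian plane, the condition
is just $\tau_x\neq0$.

\begin{lem}
With $\ell,\ell',\pi$ as above, $\pi\cdot\tau=0$ if and only if $\sigma_E=0$, $\omega_E=0$,
$\sigma_F(\ell)=0$ and $\omega_F$ takes values in $\RR\ell'$.
\label{nullproj}
\end{lem}
\Pf The space $\Sym(E)$ consists of the off-diagonal matrices in the basis $\ell,\ell'$, and $\pi$ acts
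on it with eigenvalues $\pm1$. Furthermore $\pi\cdot\omega_E=-\omega_E$,
$\pi\cdot\sigma_F=-\sigma_F\circ\pi$ and $\pi\cdot\omega_F=\pi\circ\omega_F$.\EndPf

\section{Prolongation of the differential conditions}
\label{prolong}
For a space $\kk$ of endomorphisms of a vector space $T$, the {\em prolongation} $\kk^{(j)}$ consists of
the symmetric $(j+1)$-linear maps $C:T^{j+1}\to T$ with $C(v_1,\dots,v_j,\,\cdot\,)\in\kk$ for all
$v_i$. We recall the prolongations of $\co(E)$, see chapter I of \cite{KOB}. In every rank,
$\co(E)^{(1)}$ consists of the maps
\be
B_Z(X)X'=\ip{Z}{X}X'+\ip{Z}{X'}X-\ip{X}{X'}Z,\qquad Z\in E .
\label{BZ}
\ee
If $p\geq3$ then $\co(E)^{(j)}=0$ for $j\geq2$. If $E$ has type $(2,0)$ then $\co(E)\cong\CC$, and the
elements of $\co(E)^{(j)}$ are complex multilinear. Finally
$\hh^{(j)}=\co(E)^{(j)}\oplus\co(F)^{(j)}$, because an element of $\hh^{(j)}$ with one argument in $E$
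and another in $F$ takes its value in $E\cap F=0$.

At a given point we set
\be
\an=\{A\in\hh:\ A\cdot\tau=0\},\qquad d=\dim\hh-\dim\an=\dim(\hh\cdot\tau).
\ee

\begin{lem}
At a non-degenerate point $\an^{(2)}=0$ and $\dim\an^{(1)}\leq1$. If $\an^{(1)}\neq0$ then, up to
interchange of $E$ and $F$, the only non-zero part of $\tau$ is $\omega_F$, its values span a null
line of $E$, and $p\geq3$.
\label{prolongation}
\end{lem}
\Pf An element $B_Z+B_W$ of $\hh^{(1)}$, with $Z\in E$ and $W\in F$, lies in $\an^{(1)}$ if and only if
both summands do, since $B_Z$ vanishes on $F$ and $B_W$ on $E$. So suppose that $0\neq Z\in E$ and
$B_Z(X)\cdot\tau=0$ for all $X\in E$. Then $E$ is not a Lorentzian plane: there
$B_Z(\ell)=2\ip{Z}{\ell}\pi$, and similarly for $\ell'$, so a null projector would kill $\tau$. We
examine the four parts in turn.

(i) If $Z$ is not null then $B_Z(Z)=\ip{Z}{Z}{\rm Id}_E$. If $Z$ is null, choose a null $X\in E$ with
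$\ip{Z}{X}=1$. Then $B_Z(X)$ has eigenvalue 0 on $Z$, eigenvalue 2 on $X$, and eigenvalue 1 on their
orthogonal complement in $E$. In both cases some $B_Z(X)$ acts invertibly on $\Lambda^2E^*$. Hence
$\omega_E=0$.

(ii) Let $p\geq2$ and $u=\sigma_E(Y)$. The condition $[B_Z(X),u]=0$ reads $(uX)Z=X(uZ)$ in the
symmetric algebra of $E$, which is a polynomial ring. Taking $X$ independent of $Z$ gives
$uZ=\lambda Z$, and then $uX=\lambda X$ for all $X$. As $u$ is trace-free, $\sigma_E=0$. For $p=1$ this
is trivial.

(iii) We have $\sigma_F(B_Z(X)X')=0$. Each matrix entry of $\sigma_F$ is a linear form $\ip{v}{\cdot}$ on
$E$, and so
$$
\ip{Z}{X}\ip{v}{X'}+\ip{Z}{X'}\ip{v}{X}=\ip{Z}{v}\ip{X}{X'} .
$$
If $v\neq0$, the left-hand side is a non-zero bilinear form, so $\ip{Z}{v}\neq0$. The trace then gives
$p=2$, and the metric of $E$ is a product of two real linear forms. Thus $E$ is a Lorentzian plane,
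which was excluded. Hence $\sigma_F=0$.

(iv) It follows that $\omega_F\neq0$. Each of its values $v$ satisfies $B_Z(v)X=B_Z(X)v=0$ for all $X$.
The trace and the skew part of $B_Z(v)$ give $\ip{Z}{v}=0$ and $Z\wedge v=0$. So $Z$ is null and spans
the values of $\omega_F$. As $E$ is not a Lorentzian plane, $p\geq3$.

Thus $Z$ is unique up to scale. Since $\omega_F\neq0$, step (i) with $E$ and $F$ interchanged shows that
no non-zero $B_W$ lies in $\an^{(1)}$. Therefore $\an^{(1)}=\RR B_Z$ and
$\an^{(2)}\subset\co(E)^{(2)}=0$.\EndPf

\begin{prop}
On a connected open set of non-degenerate points, a bi-conformal vector field is determined by its
2-jet at any one point. At a non-degenerate point $x$,
\be
\dim\Gl_x\leq N-2n+e,\qquad e\equiv n-d+\dim\an^{(1)} .
\label{e}
\ee
\label{jet}
\end{prop}
\Pf Eliminate $\phi$ and $\chi$ from (\ref{bc}) by taking traces. In coordinates we get a linear system
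$C_0(\partial\xi)=R_0(\xi)$ with smooth coefficients, where $\partial\xi$ is the Jacobian matrix and
$\ker C_0=\hh$. Now append the equations
$0=\lie_\xi\tau=\xi^a\partial_a\tau-(\partial\xi)\cdot\tau$. The enlarged system has the same form, with
$\ker C_0=\an$. Differentiating $j$ times gives
\be
C_j(\partial^{j+1}\xi)=R_j(\xi,\partial\xi,\dots,\partial^j\xi),\qquad \ker C_j=(\ker C_0)^{(j)},
\label{chain}
\ee
where $C_j$ and $R_j$ are linear maps depending smoothly on the point.

By lemma \ref{prolongation}, $C_2$ is injective at non-degenerate points, so it has a smooth left
inverse there. Hence the 2-jet of $\xi$ obeys a linear homogeneous ordinary differential equation along
every curve of such points. This proves the first claim. By (\ref{chain}), if $\xi(x)=0$ then
$\partial\xi(x)\in\an$, and if also $\partial\xi(x)=0$ then $\partial^2\xi(x)\in\an^{(1)}$. Therefore
$\dim\Gl_x\leq n+\dim\an+\dim\an^{(1)}$, which is (\ref{e}).\EndPf

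To pass through the zeros of $\tau$ we use Aronszajn's theorem \cite{ARON} in the following form. Let
$\gamma^{ab}$ be smooth and positive definite on a connected open subset of $\RR^n$, and let a smooth
vector-valued function $\Psi$ satisfy
$|\gamma^{ab}\partial_a\partial_b\Psi|\leq K(|\Psi|+|\partial\Psi|)$ with $K$ locally bounded. If $\Psi$
vanishes on a non-empty open set, then it vanishes identically.

\begin{prop}
Suppose that neither $E$ nor $F$ is a line or a Lorentzian plane. Then a bi-conformal vector field
which vanishes on a non-empty open set vanishes on $V$.
\label{ucp}
\end{prop}
\Pf Choose a Riemannian metric $\gamma$ which makes $E$ and $F$ orthogonal and equals $\pm g$ on any
summand of rank two. Work in a connected chart and use (\ref{chain}) for the system (\ref{bc}) alone, so
that $\ker C_3=\hh^{(3)}$. Each element of $\hh^{(3)}$ is a sum of complex multilinear maps on the
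summands of rank two. Its $\gamma$-trace over two arguments therefore vanishes. Since $C_3$ has
constant rank, this trace factors smoothly through $C_3$. Consequently
$\gamma^{ab}\partial_a\partial_b(\partial^2\xi)$ is linear in $\xi,\dots,\partial^3\xi$, with smooth
coefficients. Aronszajn's theorem now applies to $\Psi=(\xi,\partial\xi,\partial^2\xi)$, and the result
follows because $V$ is connected.\EndPf

\section{The sharp bound}
\label{sharp}
It remains to maximize the number $e$ in (\ref{e}). Put $\epsilon_E=1$ if $E$ is indefinite and
$p\geq3$, and $\epsilon_E=0$ otherwise. Define $m_E$ by the table
\be
\fl\begin{array}{c|c|c|c|c|c|c|c|c}
\mbox{type of }E&(2,0)&(1,1)&(3,0)&(2,1)&(4,0)&(2,2)&(3,2)&\mbox{any other}\\ \hline
m_E&2&2&1&2&2&3&2&\epsilon_E
\end{array}
\label{table}
\ee

\begin{defi}
If $E$ and $F$ are both definite, we set $c=2$ when $p=q=3$ and $c=3$ when $\{p,q\}=\{3,4\}$. In every
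other case
\be
c=\max\{1+\epsilon_E+\epsilon_F,\ m_E+2\epsilon_F,\ m_F+2\epsilon_E\}.
\label{c}
\ee
\label{defc}
\end{defi}
In the two exceptional cases $c$ exceeds the maximum in (\ref{c}) by one. Always $1\leq c\leq5$, and
$c=1+\epsilon_E+\epsilon_F$ if $p,q\geq6$.

\subsection{The orbit of a shear or a twist}
Using the metric, we regard $\sigma_E$ and $\omega_E$ as elements of $U\otimes F$, with $U=\Sym(E)$ and
$U=\so(E)$ respectively. These identifications respect the action of $\so(E)\oplus\so(F)$. On each of
the two tensors ${\rm Id}_E$ acts as a scalar and ${\rm Id}_F$ as $\pm1$. Let $t$ be one of them. If
$t\neq0$, then $p\geq2$ and
$$
t=\sum_{i=1}^ku_i\otimes f_i,
$$
where the $u_i$ are a basis of a subspace $U'\subset U$ and the $f_i$ a basis of a subspace
$F'\subset F$. We call $k$ the {\em rank} of $t$. Let $s=s(U')$ be the codimension in $\so(E)$ of the
subalgebra preserving $U'$, and let $r=\dim(\co(F)\cdot t)$.

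\begin{lem}
We have $d\geq\dim(\hh\cdot t)\geq s+r$. If $k=1$, then $\dim(\hh\cdot t)=s+r$, and $r=q-1$ or $r=q$
according as $f_1$ is null or not. If $k\geq2$, then
\be
r\geq\sum_{i=1}^k(q-i)+\eta,
\label{r}
\ee
where $\eta=0$ if $F'$ is totally null and $\eta=1$ otherwise. In particular $\eta\geq1-\epsilon_F$.
\label{sr}
\end{lem}
\Pf The space $\co(F)\cdot t$ lies in $U'\otimes F$. For $A\in\so(E)$, the tensor
$A\cdot t=\sum[A,u_i]\otimes f_i$ lies in $U'\otimes F$ exactly when $A$ preserves $U'$. So the image of
$\hh\cdot t$ in $(U/U')\otimes F$ has dimension $s$, and $\dim(\hh\cdot t)\geq s+r$. If $k=1$, an $A$
preserving $U'$ has $A\cdot t\in\RR t\subset\co(F)\cdot t$, which gives equality. The value of $r$
then follows from $\so(F)f_1=f_1^\perp$.

In general, the elements of $\so(F)\cong\Lambda^2F$ which kill $F'$ form the subspace
$\Lambda^2(F'^\perp)$. Hence $\dim(\so(F)\cdot t)=\sum_{i=1}^k(q-i)$. If $t\in\so(F)\cdot t$, some
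skew-adjoint map is the identity on $F'$, which forces $F'$ to be totally null. This proves
(\ref{r}). A totally null subspace of dimension $k\geq2$ can exist only if $\epsilon_F=1$.\EndPf

The lower bounds for $s$ that we need are proved in appendix A.

\begin{lem}
Let $p\geq2$.

(a) If $0\neq u\in\Sym(E)$ and $E$ is not a Lorentzian plane, then $s(\RR u)\geq p-1-\epsilon_E$.

(b) If $0\neq u\in\so(E)$, then $s(\RR u)\geq p-m_E$.

(c) If $U'$ is not invariant under $\so(E)$, then $s(U')\geq p-2-\epsilon_E$.
\label{orbits}
\end{lem}

\begin{prop}
At every non-degenerate point $e\leq c$.
\label{ec}
\end{prop}
\Pf We distinguish three cases, interchanging $E$ and $F$ when convenient.

{\em Case 1: some part $t\in\{\sigma_E,\omega_E\}$ has rank $k\geq2$.} By lemma \ref{prolongation},
$\an^{(1)}=0$, so $e\leq n-s-r$. Also $q\geq2$, and $r\geq2q-2-\epsilon_F$ by (\ref{r}).

Suppose first that $s\geq p-2-\epsilon_E$. Then $e\leq4-q+\epsilon_E+\epsilon_F$. For $q\geq3$ this is at
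most $1+\epsilon_E+\epsilon_F$. For $q=2$ it equals $2+\epsilon_E\leq m_F+2\epsilon_E$.

Otherwise $p\geq3$, and $U'$ is invariant by lemma \ref{orbits}(c). The module $\Sym(E)$ is
irreducible. So is $\so(E)$, except for the types $(4,0)$ and $(2,2)$, where it is the sum of two simple
ideals of dimension three. Thus either $k\geq\max(p,4)$, or else $k=3$ and $E$ has rank 3 or type
$(4,0)$ or $(2,2)$.
\begin{itemize}
\item If $k\geq\max(p,4)$, then $\sum_{i=2}^k(q-i)\geq(k-1)(k-2)/2\geq k-1\geq p-1$. So
$r\geq n-1-\epsilon_F$ and $e\leq1+\epsilon_F$.
\item If $k=3$ and $q\geq4$, then $r\geq3q-5-\epsilon_F\geq n-1-\epsilon_F$, because $p\leq4$. Again
$e\leq1+\epsilon_F$.
\item If $k=q=3$, then $F'=F$, so $r\geq4$ and $e\leq p-1$. By definition \ref{defc}, $c\geq2$ whenever
$p=q=3$, and $c\geq3$ whenever $q=3$ and $E$ has type $(4,0)$ or $(2,2)$.
\end{itemize}

{\em Case 2: some part $t\in\{\sigma_E,\omega_E\}$ equals $u\otimes f\neq0$, where $f$ is not null or
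$F$ is not a Lorentzian plane.} Here $r\geq q-\epsilon_F$.

Let $t=\sigma_E$. Then $\an^{(1)}=0$. If $E$ is not a Lorentzian plane, lemma \ref{orbits}(a) gives
$e\leq1+\epsilon_E+\epsilon_F$. If it is, $s\geq0$ gives $e\leq2+\epsilon_F\leq m_E+2\epsilon_F$.

Let $t=\omega_E$. Then $\dim\an^{(1)}\leq\epsilon_F$ by lemma \ref{prolongation}, and lemma
\ref{orbits}(b) gives
$$
e\leq n-(p-m_E)-(q-\epsilon_F)+\epsilon_F=m_E+2\epsilon_F .
$$

{\em Case 3: every non-zero part has the form $u\otimes f$, with $f$ a null vector in a summand which is
a Lorentzian plane.} Again $\an^{(1)}=0$. We may assume that $\sigma_E$ or $\omega_E$ is non-zero. Then
$F$ is a Lorentzian plane and $c\geq2+2\epsilon_E$.

If $E$ is not a Lorentzian plane, then $\sigma_F=\omega_F=0$. We must have $\sigma_E\neq0$, for otherwise
a null projector of $F$ would kill $\tau$ by lemma \ref{nullproj}. Lemmas \ref{sr} and \ref{orbits}(a)
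give $d\geq p-\epsilon_E$, so $e\leq2+\epsilon_E$.

If both summands are Lorentzian planes, $\hh$ consists of the matrices
${\rm diag}(\lambda_1,\dots,\lambda_4)$ in a null basis. A non-zero component $\tau^l{}_{ij}$ of any part
has three distinct indices and imposes $\lambda_l=\lambda_i+\lambda_j$ on $\an$. By non-degeneracy each
of the four indices occurs in such a component. So at least two of these equations are independent,
and $e=4-d\leq2$.\EndPf

\subsection{The dimension of the Lie algebra}
We can now state the main result.

\begin{theo}
Let $p,q\geq1$ with $n=p+q\geq3$, let the signatures be arbitrary, and let $N$ and $c$ be given by
(\ref{N}) and definition \ref{defc}. Then $\dim\Gl_x\leq N-2n+c$ at every non-degenerate point $x$.
Moreover
\be
\dim\Gl\leq N-2n+c=\frac12p(p-1)+\frac12q(q-1)+2+c
\label{bound}
\ee
under either of the following hypotheses:

(i) neither $E$ nor $F$ is a line or a Lorentzian plane, and $g$ fails to be a double-twisted product
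near some point;

(ii) every point of $V$ is non-degenerate.

\noindent For every pair of types of $E$ and $F$, equality holds in (\ref{bound}) for some metric on
$\RR^n$ all of whose points are non-degenerate.
\label{main}
\end{theo}
\Pf The bound for $\Gl_x$ follows from propositions \ref{jet} and \ref{ec}. Under (i) there is a
non-degenerate point $x$ by proposition \ref{basic}, and $\Gl\to\Gl_x$ is injective by proposition
\ref{ucp}. Under (ii) this map is injective by proposition \ref{jet}. The metrics giving equality are
constructed in examples 1--3 of section \ref{examples}.\EndPf

\noindent
{\bf Remark.} The restriction on $E$ and $F$ in (i) holds whenever $p,q\geq3$, and for all Riemannian
metrics with $p,q\geq2$. Example 5 shows that it cannot be dropped.

\section{Submaximal spaces}
\label{submax}
In this section $p,q\geq3$. We need the solution of the gap problem for conformal structures, due to
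Kruglikov and The \cite{KT} and Doubrov and The \cite{DT}; all the values, including those for $p=3$, are
collected in the introduction of \cite{DT}. Among connected manifolds with the dimension and type of $E$
which are not locally conformally flat, the largest dimension of the algebra of conformal Killing vectors
is $(p+1)(p+2)/2-\delta_E$, where
\be
\delta_E=\left\{\begin{array}{ll}
3p-3&\mbox{for $p=3$, and for type $(p,0)$ with $p\neq4,6$},\\
7&\mbox{for type $(4,0)$},\\
13&\mbox{for type $(6,0)$},\\
3p-4&\mbox{for type $(p-1,1)$ with $p\geq4$},\\
3p-6&\mbox{for type $(a,b)$ with $b\geq2$}.
\end{array}\right.
\ee

\begin{theo}
Let $p,q\geq3$ and $\delta=\min(\delta_E,\delta_F)$. If $(V,g)$ is not locally bi-conformally flat, then
$$
\dim\Gl\leq N-\delta .
$$
This value is attained for every pair of types. Any space attaining it is, near each point, a
double-twisted product in which at least one of $G$, $H$ is locally conformally flat.
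\label{gap}
\end{theo}
\Pf Let $\mu=\min(p,q)\geq3$. Then $2n-c\geq4\mu-5>3\mu-3\geq\delta$. So if $\dim\Gl\geq N-\delta$,
theorem \ref{main} shows that every point lies in a box of the form (\ref{twisted}). By propositions
\ref{ucp} and \ref{basic}, $\Gl$ embeds in the direct sum of the conformal algebras of $G$ and $H$ on each
such box. On some box one of these metrics is not locally conformally flat, whence
$\dim\Gl\leq N-\delta$. If on some box neither were, we would have
$\dim\Gl\leq N-\delta_E-\delta_F<N-\delta$.

For sharpness let $\delta=\delta_E$, say. The product of a conformally submaximal manifold of the type of
$E$ with flat space of the type of $F$ has $N-\delta$ independent bi-conformal vector fields.\EndPf

\section{Infinite-dimensional Lie algebras}
\label{infinite}
It was shown in \cite{GPS} that infinite dimension is possible only if one of the ranks is 1 or 2. We
now decide when it occurs near a generic point. Apart from double-twisted products there is just one
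family of such metrics.

\begin{prop}
Let $E$ be a Lorentzian plane and suppose that $\pi\cdot\tau=0$ near $x$ for a smooth field $\pi$ of null
projectors of $E$. Then there are coordinates $(t,z^1,\dots,z^{n-1})$ around $x$ in which
\be
P=e^{\Lambda_1}\,\theta_i(z)\,dt\,dz^i,\qquad \Pi=e^{\Lambda_2}H_{ij}(z)\,dz^idz^j,
\label{nullform}
\ee
where $H_{ij}$ has rank $n-2$ and $\Lambda_1,\Lambda_2$ are functions of all the coordinates. For any
metric of this form, $h(t)\partial_t$ is bi-conformal for every function $h$.
\label{nullsplit}
\end{prop}
\Pf Take a local null frame $\ell,\ell'$ as in lemma \ref{nullproj}, and let
$D=\ell'^\perp=\RR\ell'\oplus F$. For a section $Y$ of $F$, the condition $\sigma_E=0$ gives
$0=(\lie_YP)(\ell',\ell')=-2\ip{[Y,\ell']}{\ell'}$. Thus $[F,\ell']\subset D$, and likewise
$[F,\ell]\subset\RR\ell\oplus F$. The condition on $\omega_F$ says that $[F,F]\subset D$. So $D$ is
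integrable and, after rescaling $\ell$, there are coordinates with $\ell=\partial_t$ and $D=\ker dt$.

The flow of $\partial_t$ preserves $D$. Since $\omega_E=0$, we obtain
$$
[\partial_t,\ell']\in E\cap D=\RR\ell',\qquad [\partial_t,F]\subset(\RR\ell\oplus F)\cap D=F .
$$
The flow therefore preserves $F$ and both null lines of $E$, so it rescales $P$. It rescales $\Pi$
because $\sigma_F(\ell)=0$. Hence $P$ and $\Pi$ are positive multiples of tensors independent of $t$. As
$P$ vanishes on $D\times D$, $P(\partial_t,\partial_t)=0$ and $\Pi(\partial_t,\cdot)=0$, they have the form
(\ref{nullform}). Finally, the Lie derivative along $h(t)\partial_t$ sends $dt$ to $h'dt$ and kills every
$z^i$ and $dz^i$.\EndPf

\begin{theo}
Let $\min(p,q)\leq2$. For all $x$ in an open dense subset of $V$ the following are equivalent:

(i) $\dim\Gl_x>N-2n+c$;

(ii) $x$ is degenerate;

(iii) near $x$ the metric has the form (\ref{twisted}) or, up to interchange of $E$ and $F$, the form
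(\ref{nullform});

(iv) $\Gl_x$ is infinite dimensional.

\noindent If $V$, $P$ and $\Pi$ are real analytic, then either (iii) holds at every point, or the analytic
bi-conformal vector fields on $V$ span at most $N-2n+c$ dimensions.
\label{dichotomy}
\end{theo}
\Pf Locally, the degenerate set is the union of the zero sets of at most five tensor fields, namely $\tau$
and the $\pi\cdot\tau$. Let $V_0$ consist of the non-degenerate points and of the points near which one
of these fields vanishes identically. It is open. It is dense because, if finitely many closed sets cover
a non-empty open set, one of them has an interior point there.

Let $x\in V_0$. Theorem \ref{main} shows that (i) implies (ii), and propositions \ref{basic} and
\ref{nullsplit} show that (ii) implies (iii). The same propositions show that (iii) implies (iv), since
the local conformal algebra in dimension 1 or 2 is infinite dimensional. Trivially (iv) implies (i).

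An analytic vector field on $V$ is determined by any of its germs, so the bound for analytic fields holds
as soon as one point is non-degenerate. If all points are degenerate, then on any small ball one of the
above analytic tensor fields vanishes on an open subset, and hence on the whole ball. This gives (iii)
everywhere.\EndPf

\section{Examples}
\label{examples}
In examples 1--3, $V=E_0\times F_0$, where $E_0$ and $F_0$ are vector spaces with constant scalar products
of the prescribed types, and points are written $(x,y)$. Together these examples prove the last assertion
of theorem \ref{main}.

\medskip\noindent
{\bf Example 1.} We may assume $p\geq2$. Choose non-zero vectors $v\in E_0$ and $f\in F_0$, with $v$ null
if and only if $\epsilon_E=1$ and $f$ null if and only if $\epsilon_F=1$. Let $u$ be the trace-free part of
$X\mapsto\ip{v}{X}v$, and put
$$
P=\ip{\exp(2\ip{f}{y}u)\,dx}{dx},\qquad \Pi=\ip{dy}{dy} .
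$$
The only non-zero part of $\tau$ is $\sigma_E=u\otimes f$, and all points are non-degenerate by lemma
\ref{nullproj}. The maps
$$
(x,y)\mapsto(\exp(-\ip{f}{b}u)\,x+a,\ y+b),\qquad a\in E_0,\ b\in F_0,
$$
preserve $P$ and $\Pi$ and act transitively. If $L$ is the exponential of an element of $\an$ at the
origin, then $\ip{f}{Ly}L^{-1}uL=\ip{f}{y}u$, so the linear map $L$ rescales $P$ and $\Pi$. Hence
$\dim\Gl\geq n+\dim\an=N-n-d$. The stabilizer of the line $\RR v$ in $\so(E_0)$ preserves $\RR u$ and has
codimension $p-1-\epsilon_E$. Lemma \ref{sr} gives $d\leq(p-1-\epsilon_E)+(q-\epsilon_F)$, and so
$$
\dim\Gl\geq N-2n+1+\epsilon_E+\epsilon_F .
$$

\medskip\noindent
{\bf Example 2.} For $0\neq\omega\in\Lambda^2E_0^*\otimes F_0$ put
\be
P=\ip{dx}{dx},\qquad \Pi=\ip{\vartheta}{\vartheta},\qquad \vartheta=dy-\frac12\omega(x,dx),
\label{nil}
\ee
so that $E=\ker\vartheta$ and $F=\ker dx$. This is a left-invariant metric on a two-step nilpotent group.
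The bundle $E$ is spanned by the fields $(X,\frac12\omega(x,X))$ with $X\in E_0$. They commute with the
constant fields in $F_0$, and their brackets are $(0,\omega(X,X'))$. So the only non-zero part of $\tau$
is $\omega_E=\omega$. The maps
$$
(x,y)\mapsto\left(x+a,\ y+b+\frac12\omega(a,x)\right)
$$
preserve $dx$ and $\vartheta$, and the linear maps generated by $\an$ rescale $P$ and $\Pi$. Again
$\dim\Gl\geq n+\dim\an=N-n-d$.

Let $E_0$ have one of the seven types listed in (\ref{table}), and take $\omega=u\otimes f$ with $f$ as in
example 1. All points are non-degenerate by lemma \ref{nullproj}. We choose $0\neq u\in\so(E_0)$ as
follows.
\begin{itemize}
\item For $p=2$ any $u$ has $s(\RR u)=0$, and for type $(3,0)$ any $u$ has $s(\RR u)=2$.
\item For type $(2,1)$ the generator of a null rotation has $s(\RR u)=1$.
\item For type $(4,0)$ an orthogonal complex structure has stabilizer ${\mathfrak u}(2)$, so $s(\RR u)=2$.
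\item For types $(2,2)$ and $(3,2)$ the bivector of a totally null plane has $s(\RR u)=2p-7$, the
dimension of the variety of such planes.
\end{itemize}
In each case $s(\RR u)=p-m_E$, so $n-d=m_E+\epsilon_F$ by lemma \ref{sr}.

If $\epsilon_F=1$ there is one more field, namely
$$
\xi=\left(0,\ \ip{f}{y}y-\frac12\ip{y}{y}f\right).
$$
Indeed $\lie_\xi dx=0$ and $\lie_\xi\vartheta=B_f(y)\,dy$, in the notation of (\ref{BZ}). As $f$ is null,
$B_f(y)f=0$, so $\lie_\xi\vartheta=B_f(y)\vartheta$ with $B_f(y)\in\co(F_0)$. Thus $\xi$ is bi-conformal.
It is independent of the previous fields because its 1-jet vanishes at the origin. In all cases
$$
\dim\Gl\geq N-2n+m_E+2\epsilon_F .
$$
For the types not listed in (\ref{table}) we have $m_E+2\epsilon_F\leq1+\epsilon_E+\epsilon_F$. So examples
1 and 2, with $E$ and $F$ interchanged if necessary, attain the maximum in (\ref{c}).

\medskip\noindent
{\bf Example 3.} The two exceptional values of $c$ come from the quaternions. In (\ref{nil}) take
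$F_0={\rm Im}\,\HH$, $E_0=\HH$ or ${\rm Im}\,\HH$, and $\omega(X,X')={\rm Im}(\bar XX')$. This form is
preserved by $(x,y)\mapsto(\lambda\alpha x\bar\beta,\lambda^2\beta y\bar\beta)$, where $\lambda>0$ and
$\alpha,\beta$ are unit quaternions, with $\alpha=\beta$ when $E_0={\rm Im}\,\HH$. Hence
$\dim\Gl\geq7+7=N-2n+3$ for $(p,q)=(4,3)$, and $\dim\Gl\geq6+4=N-2n+2$ for $(p,q)=(3,3)$.

\medskip\noindent
{\bf Example 4.} Let $(V,g)$ be a four-dimensional spacetime and $E$ the tangent line of a timelike
congruence. As explained in \cite{GPS}, $\Gl$ then contains the generators of kinematic self-similarity.
The tensor $\tau$ amounts to the usual shear and vorticity of the congruence, and $c=1$. If shear and
vorticity have no common zero, theorem \ref{main} gives $\dim\Gl\leq6$. If both vanish identically, every
$\Gl_x$ is infinite dimensional. The value 6 is attained by $ds^2=dt^2-e^{2t}dx^2-dy^2-dz^2$ with
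$E=\RR\,\partial_t$, where $\Gl$ is spanned by
$$
\partial_x,\quad\partial_y,\quad\partial_z,\quad\partial_t-x\partial_x,\quad y\partial_z-z\partial_y,\quad
x\partial_x+y\partial_y+z\partial_z .
$$
For the other splittings of a four-dimensional spacetime with all points non-degenerate, the sharp bound
is 7 when $E$ is a spacelike line and 6 when $p=q=2$.

\medskip\noindent
{\bf Example 5.} Let $q\geq2$ and $0\neq u\in\Sym(F_0)$. Let $\lambda(t)$ be a smooth function which
vanishes for $t\leq0$ and has $\lambda'>0$ for $t>0$. Consider, on $\RR\times F_0$ and $\RR^2\times F_0$
respectively, the metrics
$$
dt^2+\ip{\exp(2\lambda(t)u)\,dy}{dy},\qquad 2\,dt\,dw+\ip{\exp(2w\lambda(t)u)\,dy}{dy},
$$
with $P$ the first term. The points with $t>0$, and $w\neq0$ in the second case, are non-degenerate.
Nevertheless $h(t)\partial_t$ is bi-conformal for every $h$ supported in $t<0$. So when a summand is a line
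or a Lorentzian plane, the existence of non-degenerate points does not bound the smooth global algebra.

\appendix
\section*{Appendix A: Proof of lemma \ref{orbits}}
\setcounter{section}{1}
\setcounter{equation}{0}
We first treat lines, by passing to a closed complex orbit as in \cite{KT}. Let $p\geq3$ and
$0\neq u\in U$. The stabilizer of $\CC u$ in $\so(p,\CC)$ is the complexification of the stabilizer of
$\RR u$ in $\so(E)$. So $s(\RR u)$ is the complex dimension of the orbit of $\CC u$ under
${\rm SO}(p,\CC)$ in the projective space of $U\otimes\CC$. Either this orbit is closed, or its closure
contains a closed orbit of strictly smaller dimension. By the Borel fixed point theorem, the closed orbits
are those of the highest weight lines (see section 23.3 of \cite{FH}).

\medskip
(a) For $U=\Sym(E)$ the closed orbit consists of the squares of complex null vectors and has dimension
$p-2$. If a real $u$ lies on it, the image of $u$ is a real null line, so $E$ is indefinite. This proves
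(a) for $p\geq3$. For type $(2,0)$, the generator of rotations has no real eigenvector in $\Sym(E)$, so
$s(\RR u)=1$.

\medskip
(b) For $p=2$ there is nothing to prove. For $p=3$ the module $\so(E)$ is isomorphic to $E$, and the orbit
of a line has dimension 1 if the line is null and 2 otherwise. For $p\geq4$ the closed orbits consist of
the bivectors of totally null complex planes and have dimension $2p-7$; for $p=4$ there are two of them.
If a real $u$ lies on such an orbit, its image is a real totally null plane. Thus, for $E$ of type $(a,b)$
and $p\geq4$,
\be
s(\RR u)\geq2p-7,\qquad\mbox{and}\qquad s(\RR u)\geq2p-6\quad\mbox{if }b\leq1 .
\label{adjoint}
\ee
This gives (b) for $p\geq6$ and for the types $(4,0)$, $(2,2)$, $(4,1)$ and $(3,2)$. Two types remain.

For type $(3,1)$ we have $\so(E)\cong{\mathfrak{sl}}(2,\CC)$, in which the centralizer of $u$ has real
dimension 2. So $\dim[\so(E),u]=4$ and $s(\RR u)\geq3$.

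For type $(5,0)$ the stabilizer of $\RR u$ is the centralizer of $u$, by compactness. Write
$u=\alpha\,e_1\wedge e_2+\beta\,e_3\wedge e_4$ in an orthonormal basis. The centralizer is then
$\so(2)\oplus\so(2)$, $\so(2)\oplus\so(3)$ or ${\mathfrak u}(2)$, so $s(\RR u)\geq6$.

\medskip
(c) The stabilizer $\kk$ of $U'$ is a subalgebra of $\so(E)$ of codimension $s\geq1$, which suffices for
$p\leq3$. Let $p\geq4$. The orthogonal complement $\kk^\perp$ for the invariant non-degenerate form
${\rm tr}(AB)$ has dimension $s$, and $[\kk,\kk^\perp]\subset\kk^\perp$. For $0\neq w\in\kk^\perp$ we
therefore have
$$
s(\RR w)\leq\dim[\so(E),w]\leq s+\dim[\kk,w]\leq2s .
$$
By (\ref{adjoint}), $2s\geq2p-7$, that is $s\geq p-3$. If $E$ is definite, so is the trace form. Then
$[\kk,w]$ is orthogonal to $w$ and does not contain it, so $\dim[\kk,w]\leq s-1$. Now (\ref{adjoint})
gives $2s-1\geq2p-6$, that is $s\geq p-2$.\EndPf

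\end{document}
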